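# Exactly When Covers Combine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvanese, Ghilardi, Gianola, Montali and Rivkin proved that uniform quantifier-free interpolants (covers) transfer to the disjoint union of two universal theories that are convex, stably infinite and equality interpolating. We give a necessary and sufficient condition for transfer that assumes none of these three properties. The proof has two main ingredients: a converse to Winkler's theorem on model companions of unions, and a classification of the pairs that amalgamate over infinite bases without strong amalgamation. For stably infinite, equality interpolating theories we also determine exactly when the combined covers are computable. Finally, we show that it is undecidable whether a given formula has a cover in integer difference logic with one free function.

## 1. Known and new results

Throughout, $L_1,L_2$ are disjoint countable one-sorted signatures, each containing a constant. Each $T_i$ is a universal $L_i$-theory that has covers or, equivalently, a model completion $T_i^*$. We put $T=T_1\cup T_2$.

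A *cover* of $\exists\bar e\,\varphi(\bar e,\bar x)$, with $\varphi$ quantifier-free, is a quantifier-free consequence $\theta(\bar x)$ that implies every quantifier-free consequence $\theta'(\bar x,\bar z)$, modulo the theory.

A theory *eliminates* $\exists^\infty$ if for every formula $\delta(x,\bar y)$ there is $n$ such that, in all its models, every set $\delta(M,\bar a)$ with at least $n$ elements is infinite. It does so *effectively* if $n$ is computable from $\delta$.

We use "equality interpolating" in the general, not necessarily convex, sense of [BGR]. For our $T_i$ it is equivalent to strong amalgamation [BGR]. Equivalently, every substructure of a model of $T_i^*$ is algebraically closed [KTW2, §2].

### Best previous results

- The main theorem of [CGGMR] says that if both $T_i$ are convex, stably infinite and equality interpolating, then $T$ has covers, and it gives an algorithm. This is still the combination theorem used in [So]. The paper [CGGMR] also shows that transfer fails for integer difference logic (IDL), or linear integer arithmetic, combined with a free function.
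- Winkler [W] proved that the union of two model complete theories in disjoint languages, without finite models, has a model companion if both eliminate $\exists^\infty$. Kruckman, Tran and Walsberg [KTW1] give sufficient conditions over more general common reducts.
- Strong amalgamation transfers to disjoint unions of stably infinite theories [BGR].

The last two results already imply that covers *exist* when both $T_i$ are stably infinite and equality interpolating and both $T_i^*$ eliminate $\exists^\infty$. We take this as the baseline and do not claim it as new.

The necessity results I know of concern special partners, such as a free unary predicate: see [BGR, CGGMR] for equality interpolation and [W, CP] for $\exists^\infty$. They do not determine whether an arbitrary given pair combines.

### The invariants

Let $U_i$ be $T_i^*$ together with the axioms of infinity. A *branch* of $T_i$ is a completion of $U_i$. "Closed" always means algebraically closed.

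- $T_i$ is **bounded** if $U_i$ eliminates $\exists^\infty$.
- An infinite structure is **degenerate** if each of its definable relations can be defined, with parameters, from equality alone. This depends only on its complete theory. $T_i$ is degenerate if all its branches are.
- The **defect** $d(C)\in\mathbb N\cup\{\infty\}$ of a branch $C$ is the supremum of $|\operatorname{acl}(A)\setminus A|$ over infinite substructures $A$ of models of $C$.
- A branch is *strongly minimal* if, in each of its models, every definable set of elements is finite or cofinite. Its **width** $w(C)\in\mathbb N\cup\{\infty\}$ is then the supremum of $|\operatorname{acl}(Bx)\setminus B|$ over closed sets $B$ and elements $x\notin B$.

Two branches are **compatible** if they can be named $C_1,C_2$, in either order, so that $d(C_2)=0$ and one of the following holds:

- **(a)** $d(C_1)=0$;
- **(b)** $C_2$ is degenerate;
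- **(c)** $d(C_1)=1$, $C_1$ is degenerate, and $C_2$ is strongly minimal;
- **(d)** $d(C_1)=1$, and both are strongly minimal of width $2$.

A model of $T$ is *maximal* if it has no proper extension to a model of $T$.

Finally, $T_i$ is **roomy** if for all models $A\subseteq M$ of $T_i$ with $A$ finite, some model $N\supseteq M$ has an infinite substructure $B$ with $B\cap M=A$. This is a weak condition. It holds vacuously if $T_i$ has no finite models. It also holds if $T_i$ is stably infinite and is convex, *or* equality interpolating, *or* has no function symbols of positive arity (Lemma 6.2).

### New results

**Theorem A.** *$T$ has covers if and only if the following hold.*

- **(I)** *Both $T_i$ are bounded, or one is degenerate.*
- **(II)** *Every branch of $T_1$ is compatible with every branch of $T_2$.*
- **(III)** *Every finite model of $T$ is an amalgamation base.*
- **(IV)** *Every model of the common theory of the maximal finite models of $T$ is either a maximal finite model, or an infinite model of $T_1^*\cup T_2^*$ with a degenerate $L_1$- or $L_2$-reduct.*

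*If both $T_i$ are roomy, then $T$ has covers if and only if (I) and (II) hold.*

Conditions (I) and (II) involve only invariants of the separate theories. Conditions (III) and (IV) concern finite models of the union. I do not reduce them to such invariants in general, but they are not needed in the roomy case.

**Corollary B.**

1. *If both $T_i$ are stably infinite and equality interpolating, then $T$ has covers iff both are bounded or one is degenerate.*
2. *If both are roomy and each has a branch that is not strongly minimal, then $T$ has covers iff both are bounded and equality interpolating.*
3. *If $T_1$ is IDL, then $T$ fails to have covers for every nondegenerate $T_2$.*

**Theorem C (converse to Winkler's theorem).** *Let $V_1,V_2$ be model complete theories in disjoint countable languages, without finite models. Then $V_1\cup V_2$ has a model companion iff both eliminate $\exists^\infty$, or all models of one of them are degenerate.*

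**Theorem D.** *Let both $T_i$ be recursively enumerable and equality interpolating, with computable signatures and computable covers.*

1. *If both $T_i^*$ eliminate $\exists^\infty$ effectively, then $T$ has computable covers. This hypothesis is automatic for convex theories. Stable infiniteness is not needed.*
2. *If both $T_i$ are stably infinite, then $T$ has computable covers iff both $T_i^*$ eliminate $\exists^\infty$ effectively or one $T_i$ is degenerate.*
3. *There is such a stably infinite pair for which $T$ has covers but no algorithm computes them.*

The conclusion of [CGGMR] asks when one can decide whether a given cover exists in a non-convex combination. For the counterexample theory of that paper, one cannot.

**Theorem E.** *In IDL with one free unary function, it is undecidable whether an existential formula with one free and one quantified variable has a cover. The same holds with linear integer arithmetic in place of IDL.*

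## 2. Tools

Write $U=U_1\cup U_2$, write $\operatorname{acl}_i$ for algebraic closure in an $L_i$-reduct, and abbreviate "existentially closed" to e.c. Definable sets may use parameters. We use the following standard facts.

**F1** [CGGMR, §3]. A quantifier-free $\theta(\bar x)$ is an $S$-cover of $\exists\bar e\,\varphi$ iff $S\vdash\varphi\to\theta$ and every model of $S$ satisfying $\theta(\bar a)$ extends to a model of $S$ satisfying $\exists\bar e\,\varphi(\bar e,\bar a)$. A universal $S$ has covers iff it has a model completion. The model completion is axiomatized by $S$ and the implications $\theta\to\exists\bar e\,\varphi$, for $\theta$ a cover.

**F2** [CK, §3.5]. A universal theory has a model companion iff its e.c. models form an elementary class. The companion is a model completion iff the theory has the amalgamation property.

**F3** [H, Theorem 6.4.5]. Let $f$ be a partial elementary map from $M$ to $N$ with closed domain. Then $M$ and $N$ embed elementarily in a common structure, in which the only identifications between them are those given by $f$.

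**F4** [H, §4.5]. In a strongly minimal theory, $\operatorname{acl}$ satisfies exchange. Tuples of the same length that are algebraically independent over $B$ have the same type over $B$.

The first lemma is the usual Nelson–Oppen construction.

**Lemma 2.1 (gluing).** *Suppose that $M_i$ embeds in an infinite model of $T_i$, for $i=1,2$. Let $\sigma$ be a partial injection from $M_1$ to $M_2$. There are $N\models U$ and $L_i$-embeddings $g_i:M_i\to N$ with $g_2\sigma=g_1$ on $\operatorname{dom}\sigma$. If $M_i\models T_i^*$, then $g_i$ is $L_i$-elementary.*

*Proof.* Extend the $M_i$ to models of $U_i$ of the same infinite cardinality, greater than $|M_1|+|M_2|$. Extend $\sigma$ to a bijection between them and transport the structure. The last assertion is model completeness. ∎

In particular, every infinite model of $T$ embeds in a model of $U$. If both $T_i$ are stably infinite, every model of $T$ does.

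A tuple is *injective* if its entries are distinct. For $k\ge1$, call $D\subseteq M^k$ **large** if every finite subset of $M$ is avoided by some injective tuple of $D$. Equivalently, $D$ is *$n$-large* for every $n$, meaning that it contains $n$ pairwise disjoint injective tuples.

**Lemma 2.2.** *A definable set $D$ is large iff, in some elementary extension, it contains an injective tuple disjoint from $M$. If $D$ is defined over $A$ and contains an injective tuple disjoint from $\operatorname{acl}(A)$, then it is large.*

*Proof.* If $D$ is large, use compactness. Otherwise some finite subset of $M$ meets every injective tuple of $D$, and this persists in elementary extensions. For the second assertion, apply F3 to two copies of $M$ over $\operatorname{acl}(A)$. ∎

The next lemma goes back to [W]; see also [CP]. We prove it because we need its effective form.

**Lemma 2.3.** *In a theory eliminating $\exists^\infty$, "$\varphi(\cdot,\bar y)$ is large" is expressed by a formula $\lambda_\varphi(\bar y)$. If the elimination is effective, then $\lambda_\varphi$ is computable from $\varphi$.*

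*Proof.* Induct on the arity $k$ of $D=\varphi(M,\bar a)$. We may assume that all tuples of $D$ are injective.

For $J\subseteq\{1,\dots,k\}$, call $c\in M^J$ a *kernel* if, for every finite $F$, it extends to a tuple of $D$ whose coordinates outside $J$ avoid $F$. For $J=\{1,\dots,k\}$ this means $c\in D$. For other $J$ it means that the fibre of $D$ over $c$ is large. By induction, the kernels with $J\ne\emptyset$ are uniformly definable.

Call such a kernel *minimal* if none of its proper nonempty restrictions is a kernel. The set $K$ of entries of minimal kernels is uniformly definable. It suffices to show that $D$ is large iff $K$ is infinite.

Every tuple of $D$ restricts to a minimal kernel, and so meets $K$. Hence if $K$ is finite, $D$ is not large.

If $K$ is infinite, some $J$ carries infinitely many minimal kernels. Pass to an infinite subfamily in which each coordinate is either constant or takes pairwise distinct values. The constant coordinates form a proper subset $J_0$ of $J$. The common restriction to $J_0$ is a kernel: given $F$, choose a member of the subfamily whose other coordinates avoid $F$, and extend it avoiding $F$. Minimality forces $J_0=\emptyset$, so $D$ is large. ∎

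## 3. Degenerate structures

**Lemma 3.1.** *An infinite structure is degenerate iff no definable relation is large and has large complement. In a degenerate structure, a large definable relation contains all injective tuples that avoid some finite set.*

*Proof.* A relation defined from equality with parameters in a finite set $F$ contains either all or none of the injective tuples avoiding $F$. This gives one direction and the last assertion.

For the converse, induct on the arity of a definable relation $D$. Passing to the complement if necessary, assume that $D$ is not large. Let the finite set $F$ meet all its injective tuples. Then $D$ is the union of the finitely many slices $D\cap\{x_p=c\}$, for $c\in F$, and $D\cap\{x_p=x_q\}$, for $p\neq q$. Each slice is determined by a definable relation of smaller arity. ∎

**Lemma 3.2.** *A nondegenerate branch has a model $N$, a large definable relation $D$, and an infinite set $I\subseteq N$ such that no injective tuple from $I$ lies in $D$.*

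*Proof.* If some model has an infinite, coinfinite definable set of elements, take it as $D$ and its complement as $I$.

Otherwise the branch is strongly minimal. By Lemma 3.1, choose $D$, defined over some $\bar b$, that is large with large complement. In an elementary extension choose an infinite set $I$ independent over $\bar b$. By F4, the injective tuples from $I$ lie all in $D$ or all outside $D$. So $D$ or its complement works. ∎

**Lemma 3.3.**

1. *A branch is degenerate iff it is strongly minimal of width $1$.*
2. *Let $C$ be strongly minimal. In a model of $C$, let $B$ be a closed set containing an $\omega$-saturated elementary submodel, and let $x\notin B$. Then $|\operatorname{acl}(Bx)\setminus B|\ge m$ for every finite $m\le w(C)$.*

*Proof.* (1) A degenerate branch is clearly strongly minimal. Suppose that $B$ is closed, that $x\neq y$ lie outside $B$, and that $y\in\operatorname{acl}(Bx)$. Choose $\rho(u,v)$ over $B$, true of $(x,y)$, with finitely many solutions $v$ for every $u$. It is large by Lemma 2.2. By Lemma 3.1 it holds of all injective pairs avoiding a finite set, a contradiction. So the width is $1$.

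Conversely, suppose the width is $1$. Then every injective tuple disjoint from a model $M$ is independent over $M$. By F4 and Lemma 2.2, a definable relation and its complement cannot both be large. Apply Lemma 3.1.

(2) By the definition of width and exchange, there are a finite tuple $\bar b$, an element $x_0\notin\operatorname{acl}(\bar b)$, and $m$ distinct elements interalgebraic with $x_0$ over $\bar b$. Realize $\operatorname{tp}(\bar b)$ by a tuple $\bar b'$ in $B$. Then $\bar b'x$ has the same type as $\bar bx_0$. So $m$ distinct elements are interalgebraic with $x$ over $\bar b'$. None lies in $B$, since $B$ is closed and $x\notin B$. ∎

## 4. The converse to Winkler's theorem

This section uses only that $T_i^*$ is a model companion of $T_i$. It uses neither quantifier elimination nor the presence of constants.

The following description of e.c. models is essentially Winkler's; compare [KTW1].

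**Lemma 4.1.** *An infinite $M\models T$ is e.c. iff $M\models U$ and every large $L_1$-definable set meets every large $L_2$-definable set of the same arity. In particular, a model of $U$ with a degenerate reduct is e.c.*

*Proof.* Let $M$ be e.c. It embeds in a model of the $\forall\exists$-axiomatizable theory $U$, so $M\models U$. Let $D_i$ be large and $L_i$-definable. By Lemma 2.2, an elementary extension of the $L_i$-reduct has an injective tuple $\bar c_i\in D_i$ disjoint from $M$. Glue along the identity of $M$ and $\bar c_1\mapsto\bar c_2$. Then $D_1$ and $D_2$ meet in an extension of $M$. They are existentially definable by model completeness, so they meet in $M$.

Conversely, assume the condition. Suppose an existential sentence over $M$ holds in an extension $N\models T$. We may assume $N\models U$, so that both reducts of $N$ are elementary extensions of those of $M$. After purification, the sentence may be taken to be $\exists\bar e\,(\varphi_1\wedge\varphi_2)$, with $\varphi_i$ an $L_i(M)$-formula.

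Induct on the length of $\bar e$, the case of length zero being clear. If a solution in $N$ has a repeated entry or an entry in $M$, substitute and use induction. Otherwise both $\varphi_i$ define large sets in $M$ by Lemma 2.2, and these sets meet.

The last assertion follows from Lemma 3.1. ∎

**Proposition 4.2.** *The infinite e.c. models of $T$ form an elementary class iff (I) holds.*

*Proof.* If one $T_i$ is degenerate, $U$ axiomatizes the class by Lemma 4.1. If both are bounded, Lemmas 2.3 and 4.1 give an axiomatization.

Conversely, let $W$ axiomatize the class. By symmetry it suffices to show that if $T_2$ is nondegenerate, then $T_1$ is bounded.

Take $N\models U_2$, $D=\psi(N,\bar b)$ and $I$ as in Lemma 3.2. We may assume that $\psi(\bar x,\bar z)$ implies that $\bar x$ is injective. Given an $L_1$-formula $\delta(x,\bar y)$, put
$$\Phi(\bar y,\bar z):=\exists\bar x\,\Big(\psi(\bar x,\bar z)\wedge\bigwedge_p\delta(x_p,\bar y)\Big).$$
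By Lemma 4.1, $\Phi$ holds in a model of $W$ whenever $\delta(\cdot,\bar y)$ is infinite and $\psi(\cdot,\bar z)$ is large. By compactness there is $n$ such that
$$W\vdash\ \exists^{\ge n}x\,\delta(x,\bar y)\ \wedge\ \text{“}\psi(\cdot,\bar z)\text{ is }n\text{-large”}\ \to\ \Phi(\bar y,\bar z).\tag{1}$$

We claim that any $n$ satisfying (1) is a bound for $\delta$. Suppose instead that $M\models U_1$ and that $\delta(M,\bar a)$ is finite with at least $n$ elements. Glue $M$ and $N$ along an injection $\delta(M,\bar a)\to I$, and extend the result to an e.c. model $P$ of $T$.

Then $P\models W$, and its reducts are elementary extensions of $M$ and $N$. So $\delta(P,\bar a)=\delta(M,\bar a)\subseteq I$, and $\Phi(\bar a,\bar b)$ fails in $P$. But both premises of (1) hold in $P$, a contradiction. ∎

**Proof of Theorem C.** Let $T_i$ be the set of universal consequences of $V_i$. Then $T_i$ is stably infinite, with model companion $V_i$. By Lemma 2.1, $T$ and $V_1\cup V_2$ have the same universal consequences, and all e.c. models of $T$ are infinite. Apply F2 and Proposition 4.2. ∎

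## 5. Amalgamation

### Compatibility is sufficient

**Proposition 5.1.** *Let $N,N'\models U$ extend $A\models T$. Let $C_i$ be the theory of the $L_i$-reduct of $N$. Suppose that $C_1,C_2$ are compatible and that, in $N$,*
$$|\operatorname{acl}_i(A)\setminus A|\le d(C_i)\qquad(i=1,2).\tag{2}$$
*Then $N$ and $N'$ amalgamate over $A$.*

Condition (2) is automatic if $A$ is infinite.

*Proof.* Call a partial map $N\to N'$ *good* if it is elementary for each of $L_1$ and $L_2$. By quantifier elimination, $\mathrm{id}_A$ is good.

It suffices to extend $\mathrm{id}_A$ to a good map whose domain $B$ is closed in both reducts (compare [KTW2]). Indeed, we may then rename elements so that the map is the identity and $N\cap N'=B$. By F3, for each $i$ some model of $U_i$ contains the set $N\cup N'$ and extends both $L_i$-reducts. Gluing these two models along $N\cup N'$ gives an amalgam.

*Extension step.* Let $\{i,j\}=\{1,2\}$. Suppose that $C_j$ is strongly minimal and that $f$ is good with $L_j$-closed domain $B$. Put $X=\operatorname{acl}_i(B)\setminus B$, and suppose that $|X|\le1$ or $C_j$ is degenerate.

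Extend $f$ to an $L_i$-elementary bijection $\operatorname{acl}_i(B)\to\operatorname{acl}_i(fB)$. Both $B$ and $fB$ are $L_j$-closed. So $X$ and its image are $L_j$-independent over $B$ and $fB$ respectively, using Lemma 3.3(1) in the degenerate case. By F4 the extended map is good. If $C_j$ is degenerate, its domain is still $L_j$-closed, since the width is $1$.

Now name the branches as in the definition of compatibility. By (2), $A$ is $L_2$-closed.

- In case (a), $A$ is already closed in both reducts.
- In case (b), one step reaches $\operatorname{acl}_1(A)$, which is closed in both.
- In case (c), one step reaches $\operatorname{acl}_1(A)$, adding at most one point. Since $C_1$ is degenerate, a second step reaches $\operatorname{acl}_2(\operatorname{acl}_1(A))$, which is closed in both.
- In case (d), put $A_0=A$, $A_1=\operatorname{acl}_1(A_0)$, $A_2=\operatorname{acl}_2(A_1)$, and so on, alternating. By (2), $|A_1\setminus A_0|\le1$. If $n\geq1$ and $A_{n+1}=\operatorname{acl}_i(A_n)$, then $A_{n-1}$ is $L_i$-closed. So width $2$ gives $|A_{n+1}\setminus A_n|\le1$ by induction. The extension step therefore applies at every stage, and $\bigcup_nA_n$ is closed in both reducts. ∎

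### Compatibility is necessary

Fix branches $C_1,C_2$. Let $\mathfrak c=2^{\aleph_0}$ and fix $\mathfrak c^+$-saturated models $\mathbb M_i\models C_i$.

A *placement* is a bijection between a subset of $\mathbb M_1$ and a subset of $\mathbb M_2$, both of size $\mathfrak c$. We identify the two subsets and call them $B$. A *realization* of the placement is a model of $U$ together with $L_i$-embeddings of the $\mathbb M_i$ that agree on $B$. Realizations exist by Lemma 2.1.

Call the placement **rigid** if any two realizations embed in a common model of $U$ so that their copies of $B$ agree pointwise.

**Lemma 5.2.** *Let $B$ be rigid, let $\{i,j\}=\{1,2\}$, and suppose that $X=\operatorname{acl}_i(B)\setminus B$ is nonempty.*

1. *$B$ is an elementary submodel of $\mathbb M_j$. If this submodel is $\omega$-saturated, then $C_j$ is strongly minimal.*
2. *If $C_j$ is strongly minimal and nondegenerate, and $B$ contains an $\omega$-saturated elementary submodel of $\mathbb M_j$, then $|X|=1$.*
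3. *If $|X|=1$, every extension of the placement to $B\cup X$ is rigid.*

*Proof.* Every injection $\tau:X\to\mathbb M_j\setminus B$ extends the placement. Given two such injections $\tau,\tau'$, realize the two extended placements and amalgamate the realizations over $B$. All the embeddings are elementary on reducts. So in the amalgam both copies of $X$ equal $\operatorname{acl}_i(B)\setminus B$. Taking $\tau=\tau'$ proves (3). In general we obtain:

$(\dagger)$ Some $L_j$-elementary map fixes $B$ pointwise and sends $\tau(X)$ onto $\tau'(X)$.

(1) Let $p$ be a nonalgebraic complete $L_j$-type in one variable over $B$. By saturation, we can choose $\tau(X)$ among its realizations. We can choose $\tau'(X)$ to contain any given element outside $B$. By $(\dagger)$, every element of $\mathbb M_j\setminus B$ realizes $p$.

So for each $B$-definable subset of $\mathbb M_j$, either it or its complement is contained in $B$, and is then finite by saturation. Since $B$ is infinite, every nonempty $B$-definable subset meets $B$. The Tarski–Vaught test gives $B\prec\mathbb M_j$. If $B$ is $\omega$-saturated, it realizes the type of every finite tuple of parameters. Hence all definable subsets are finite or cofinite.

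(2) Suppose $|X|\ge2$. Choose $\tau(X)$ independent over $B$. By (1), $B$ is $L_j$-closed. By Lemma 3.3, we can choose $\tau'(X)$ to contain two distinct elements that are interalgebraic over $B$. This contradicts $(\dagger)$. ∎

**Proposition 5.3.** *Every infinite model of $T$ is an amalgamation base iff (II) holds.*

*Proof.* Infinite models of $T$ embed in models of $U$, so (II) is sufficient by Proposition 5.1.

Conversely, suppose that all infinite models of $T$ are amalgamation bases. Then every placement between two substructures is rigid. If both defects are zero, we are in case (a). So assume, by symmetry, that $d(C_1)>0$, and put $r=\min(2,d(C_1))$.

Choose $M\models C_1$ and an infinite substructure $A$ with $|\operatorname{acl}_1(A)\setminus A|\ge r$. This property is witnessed by a first-order sentence about the pair $(M,A)$. Replace the pair by a nonprincipal ultrapower, over $\mathbb N$, of a countable elementary substructure. We may thus assume that the pair is $\omega$-saturated, that $|A|=|M|=\mathfrak c$, and that $M\prec\mathbb M_1$.

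*Step 1.* If $d(C_2)>0$, the same construction gives a nonclosed substructure of $\mathbb M_2$ of size $\mathfrak c$. Placing $A$ on it contradicts Lemma 5.2(1). So $d(C_2)=0$.

Now place $A$ on an $\omega$-saturated elementary submodel of $\mathbb M_2$ of size $\mathfrak c$. By Lemma 5.2(1), $C_2$ is strongly minimal. If it is degenerate, we are in case (b). Assume it is not.

*Step 2.* By Lemma 5.2(2), $\operatorname{acl}_1(A)=A\cup\{b\}$ for a single element $b$. Hence $r=1$, that is, $d(C_1)=1$. Extend the placement to $B=A\cup\{b\}$. It remains rigid by Lemma 5.2(3).

By Lemma 3.3, the set $Y=\operatorname{acl}_2(B)\setminus B$ is nonempty, and it has at least two elements if $w(C_2)\ge3$. Lemma 5.2(1), now with $j=1$, gives $B\prec\mathbb M_1$. The $L_1$-structure $B$ is definable in the $\omega$-saturated pair $(M,A)$, so it is $\omega$-saturated. Therefore $C_1$ is strongly minimal. If it is degenerate, we are in case (c). Assume it is not.

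*Step 3.* Lemma 5.2(2) gives $|Y|=1$, so $w(C_2)=2$. Extend the placement to $B'=B\cup Y$, which is again rigid.

Since $B'\supseteq A$, Lemma 5.2(2) with $j=2$ gives $|\operatorname{acl}_1(B')\setminus B'|\le1$. Thus $|\operatorname{acl}_1(B')\setminus B|\le2$. Lemma 3.3, applied to $B$ in $\mathbb M_1$, gives $w(C_1)=2$. We are in case (d). ∎

## 6. Finite models and the proof of Theorem A

A finite model $A$ is e.c. iff it is maximal, because a proper extension satisfies $\exists x\bigwedge_{a\in A}x\ne a$. Let $\Theta$ be the common theory of the maximal finite models of $T$. If there are none, $\Theta$ is inconsistent.

**Lemma 6.1.** *If the e.c. models of $T$ form an elementary class, then (IV) holds.*

*Proof.* All models of $\Theta$ are then e.c. So the finite ones are maximal, and the infinite ones satisfy $U$. Suppose that some infinite $M\models\Theta$ has two nondegenerate reducts.

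Every sentence true in $M$ holds in some maximal finite model. Up to elementary equivalence, we may therefore assume that $M=\prod_nM_n/\mathcal U$, with each $M_n$ maximal finite and $\mathcal U$ a nonprincipal ultrafilter on $\mathbb N$. In particular, $M$ is $\omega$-saturated.

Moving the $L_2$-structure of $M_n$ by a permutation preserves maximality. Indeed, the move can be undone in any extension, by extending the permutation by the identity. So after any such moves the ultraproduct is still e.c., and its reducts are unchanged up to isomorphism. We shall choose the permutations so as to contradict Lemma 4.1.

Each reduct of $M$ defines an object of one of two kinds:

- an infinite, coinfinite set $P$;
- a simple graph $E$ of finite maximum degree, with infinitely many vertices of some degree $r\ge1$.

To see this, suppose there is no such $P$. By saturation the reduct is strongly minimal. By Lemma 3.3, an elementary extension contains distinct $x,y\notin M$ that are interalgebraic over $M$. Choose a formula $\rho(u,v)$ over $M$, true of $(x,y)$, whose fibres in both directions have bounded finite size. Symmetrize it and delete loops to get $E$. Let $r$ be the degree of $x$. The set of vertices of degree $r$ is $M$-definable and contains $x\notin M$, so it is infinite.

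For almost all $n$, these objects are represented by sets $P_n\subseteq M_n$, or by graphs $E_n$ with the same degree bound. Replacing $P$ by its complement if necessary, we may assume $|P_n|\le|M_n|/2$. There are three cases.

*Two sets.* Permute so that the sets are disjoint. In the ultraproduct they are disjoint and large.

*Two graphs.* The Sauer–Spencer theorem [SS] says that two graphs on $m$ vertices, with maximum degrees satisfying $2\Delta_1\Delta_2<m$, can be placed on the same $m$ vertices with no common edge. It applies for almost all $n$. In the ultraproduct the two edge relations are disjoint. They are large because they are infinite and have bounded degree.

*A set and a graph.* Properly two-colour a spanning forest of $E_n$, with one tree for each component. The smaller colour class has size at most $|M_n|/2$, and it contains, or is adjacent to, every nonisolated vertex. Permute so that it is disjoint from $P_n$. In the ultraproduct, $P^{r+1}$ is then disjoint from
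$$\{(v_0,\dots,v_r): v_1,\dots,v_r\text{ are distinct and are all the neighbours of }v_0\}.$$
Both sets are large. For the second, given a finite $F$, choose $v_0$ of degree $r$ neither in $F$ nor adjacent to $F$.

Each case contradicts Lemma 4.1. ∎

**Lemma 6.2.** *A stably infinite $T_i$ is roomy if it is convex, or equality interpolating, or has no function symbols of positive arity. A roomy $T_i$ is stably infinite, and satisfies $|\operatorname{acl}(A)\setminus A|\le d(C)$ also for finite substructures $A$ of models of a branch $C$.*

*Proof.* Let $A\subseteq M$ be models of a stably infinite $T_i$, with $A$ finite.

If there are no function symbols of positive arity, take $N\supseteq M$ with $N\setminus M$ infinite, and put $B=A\cup(N\setminus M)$. If $T_i$ is equality interpolating, strongly amalgamate $M$ with an infinite extension of $A$.

If $T_i$ is convex, take new constants $c_0,c_1,\dots$. Consider the disequalities $c_p\ne c_q$, for $p\ne q$, and $t(\bar a,\bar c)\ne m$, for terms $t$, tuples $\bar a$ from $A$ and $m\in M\setminus A$. Each one separately is consistent with $T_i$ and the diagram of $M$. For the first kind use stable infiniteness, and for the second interpret $\bar c$ in $A$. By convexity and compactness they are jointly consistent. Let $B$ be generated by $A$ and the $c_p$.

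Now suppose $T_i$ is roomy. Taking $M=A$ gives stable infiniteness. If $M\models C$, take $N$ and $B$ as in the definition and enlarge $N$ to a model of $T_i^*$. Then $M\prec N$, and $\operatorname{acl}(A)\setminus A\subseteq\operatorname{acl}(B)\setminus B$. ∎

**Proof of Theorem A.** By F1 and F2, $T$ has covers iff it has amalgamation and its e.c. models form an elementary class.

By Proposition 5.3, amalgamation is equivalent to (II) together with (III).

If the e.c. models form an elementary class, then (I) and (IV) hold, by Proposition 4.2 and Lemma 6.1. Conversely, assume (I) and (IV). By Lemma 4.1 all models of $\Theta$ are e.c. So the class of e.c. models is the union of $\operatorname{Mod}(\Theta)$ and the class of infinite e.c. models. The latter is elementary by Proposition 4.2, and a union of two elementary classes is elementary.

If both $T_i$ are roomy, every model of $T$ embeds in a model of $U$. Hence (IV) is vacuous. Also, (II) implies (III), by Lemma 6.2 and Proposition 5.1. ∎

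**Proof of Corollary B.** (1) The theories are roomy, and all defects are zero.

(2) Neither theory is degenerate, so (I) says that both are bounded. A branch of positive defect is compatible only with strongly minimal branches, so (II) says that all defects are zero. By Lemma 6.2, this is equivalent to equality interpolation.

(3) IDL is universal with quantifier elimination [CGGMR, §7]. The formula $0<x<y$ shows that it is unbounded, and it is not degenerate. So (I) fails. ∎

**The exceptional cases occur.** Case (b) arises when $T_2$ is the theory of one free constant and $T_1$ is arbitrary.

For (c), let $T_1$ say that a predicate $P$ holds of at most one element and that $\neg P(c)$. Let $T_2$ be the theory of $\mathbb Q$-vector spaces.

For (d), let $T_1$ say that $g$ is an involution with at most one fixed point and that $g(c)\ne c$. Let $T_2$ be the theory of a fixed-point-free involution, with a constant.

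In these two examples, $T_1^*$ adds the axioms of infinity and the existence of the special point. A substructure can omit that point, and this gives defect $1$. All four theories are universal Horn, hence convex, and they are stably infinite and bounded. So both unions have covers, although $T_1$ is not equality interpolating. In the last example neither theory is degenerate.

## 7. Computing covers: proof of Theorem D

By F1, each $T_i^*$ is recursively enumerable and has effective quantifier elimination.

**Part 1.** The algorithm is an effective form of Winkler's argument. Like the algorithm of [CGGMR], it replaces algebraic variables by terms.

After taking disjunctive normal form and purifying, it suffices to treat $\exists\bar e\,\varphi$, where $\varphi=\varphi_1(\bar e,\bar x)\wedge\varphi_2(\bar e,\bar x)$ and $\varphi_i$ is a quantifier-free $L_i$-formula. If $\bar e$ is empty, return $\varphi$.

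Otherwise, use Lemma 2.3 to compute a quantifier-free $\lambda_i(\bar x)$ that expresses, in models of $T_i^*$, that $\varphi_i(\cdot,\bar x)$ is large. If this set is not large, Lemma 2.2 shows that each of its injective tuples meets $\operatorname{acl}_i(\bar x)$. By equality interpolation, $\operatorname{acl}_i(\bar x)$ is the substructure generated by $\bar x$. Compactness gives a finite set $S_i$ of $L_i$-terms in $\bar x$ such that
$$\varphi_i\ \to\ \lambda_i\ \vee\ \bigvee_{p<q}e_p=e_q\ \vee\ \bigvee_p\bigvee_{t\in S_i}e_p=t\tag{3}$$
holds in $T_i^*$. Being universal, (3) holds in $T_i$. Such a set $S_i$ can be found by proof search.

Write $\bar e_{-p}$ for $\bar e$ without $e_p$, and $[t/e]$ for substitution of $t$ for $e$. Define
$$\begin{aligned}\operatorname{Cov}(\exists\bar e\,\varphi):={}&(\lambda_1\wedge\lambda_2)\ \vee\ \bigvee_{p<q}\operatorname{Cov}\big(\exists\bar e_{-q}\,\varphi[e_p/e_q]\big)\\&\vee\ \bigvee_p\ \bigvee_{t\in S_1\cup S_2}\big(\operatorname{Cov}(\exists\bar e_{-p}\,\varphi)\big)[t/e_p].\end{aligned}$$
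In the last group of calls, $e_p$ is treated as a parameter. Each recursive call has one quantified variable fewer, so the recursion terminates.

We check the two conditions of F1 by induction. By (3), $\varphi$ implies the output modulo $T$. Now suppose that $M\models T$ satisfies the output at $\bar a$. If a recursive disjunct holds, induction supplies the required extension.

If $\lambda_1\wedge\lambda_2$ holds, extend each reduct of $M$ to a model of $T_i^*$. There $\varphi_i(\cdot,\bar a)$ is large, so the model is infinite, and an elementary extension has an injective solution $\bar c_i$ disjoint from $M$. Gluing along the identity of $M$ and $\bar c_1\mapsto\bar c_2$ gives the required extension.

Finally, suppose $T_i$ is convex. Suppose that a conjunction of literals $\delta(x,\bar a)$ has exactly $n$ solutions in $M\models T_i^*$, with $2\le n<\infty$. Every extension of $M$ to a model of $T_i$ embeds in an elementary extension of $M$, so it has no new solutions. Hence $T_i$, the diagram of $M$ and $\bigwedge_{p=0}^n\delta(x_p,\bar a)$ entail $\bigvee_{p<q}x_p=x_q$. By compactness and convexity they entail one of these equalities, which is impossible since $n\ge2$.

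So a finite set defined by a disjunctive normal form with $m$ disjuncts has at most $m$ elements. Thus $T_i^*$ eliminates $\exists^\infty$ effectively.

**Part 2.** If both eliminations are effective, use Part 1. If one $T_i$ is degenerate, then by Corollary B(1) and Lemma 4.1 the model completion of $T$ is the recursively enumerable theory $U$. Proof search in $U$ finds a quantifier-free equivalent of any existential formula, and this is a cover.

Conversely, suppose that $T$ has computable covers and that neither $T_i$ is degenerate. By F1, the model completion $W$ of $T$ is recursively enumerable. It axiomatizes the e.c. models, all of which are infinite. Fix $\psi$ as in Proposition 4.2. Given $\delta$, search for an $n$ and a proof of (1). That proposition shows that the search terminates and that $n$ is a bound for $\delta$ in $U_1$, which is equivalent to $T_1^*$. The argument for $T_2^*$ is symmetric.

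**Part 3.** Let $L_1$ have unary predicates $P_m$ and constants $c_{m,s}$, for $m,s\in\mathbb N$. Let $T_1$ be the universal theory with the following axioms.

- The constants are distinct and the $P_m$ are pairwise disjoint.
- $P_{m'}(c_{m,s})$ holds if $m'=m$ and the $m$th Turing machine runs for at least $s$ steps. Otherwise it fails.
- If the $m$th machine halts after exactly $s$ steps, then $P_m\subseteq\{c_{m,0},\dots,c_{m,s}\}$.

This theory has effective quantifier elimination. To eliminate $x$ from a conjunction of literals, substitute if $x$ is equated with another term. Otherwise, after removing contradictory and redundant literals, two cases remain.

If no positive literal $P_m(x)$ occurs, the conditions on $x$ are always satisfiable, because infinitely many constants lie outside the predicates mentioned. If $P_m(x)$ occurs together with $q$ disequalities, run machine $m$ for $q$ steps. Either we obtain a finite list of constants enumerating $P_m$, or $P_m$ has more than $q$ elements and the conditions on $x$ are satisfiable.

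So $T_1$ is its own model completion and has computable covers. All substructures of its models are elementary, so it is equality interpolating. It has no finite models. It is also bounded: a finite set defined by a quantifier-free $\delta(x,\bar a)$ is contained in the union of the parameters, the constants and the finite $P_m$ that occur in $\delta$.

Let $T_2$ be the theory of a free unary predicate $Q$ and a free constant. By Corollary B(1), $T$ has covers. By F1, the cover of $\exists e\,(P_m(e)\wedge Q(e))$ is $T$-valid iff machine $m$ never halts. Indeed, if it never halts, every model can be extended by a new point of $P_m\cap Q$. If it halts, a model with $Q$ empty has no such extension.

Since $T$-validity is recursively enumerable, computable covers would make non-halting recursively enumerable. ∎

## 8. Existence of a single cover: proof of Theorem E

It is undecidable whether a deterministic two-counter machine halts when started with both counters zero [M]. Let its states be $1,\dots,m$, with $1$ initial and $m>1$ halting. Code the configuration with state $s$ and counters $u,v$ by $(-s,u,v)$.

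There is a quantifier-free IDL formula $\mathrm{Step}(q,u,v,q',u',v')$ with two properties. It is false when $q=-m$. When the first triple codes a non-halting configuration, it holds exactly if the second triple codes the next configuration. Put
$$\begin{aligned}\mathrm{Bad}(e):={}&\big(e=0\wedge(f(0),f(1),f(2))\ne(-1,0,0)\big)\\&\vee\ \big(f(e)<0\wedge\neg\mathrm{Step}(f(e),f(e+1),\dots,f(e+5))\big),\\ \Phi(x):={}&\exists e\,\big(0\le e<x\wedge\mathrm{Bad}(e)\big).\end{aligned}$$
We show that $\Phi$ has a cover iff the machine halts.

Suppose it halts after $h$ steps. In every model, one of $\mathrm{Bad}(0),\mathrm{Bad}(3),\dots,\mathrm{Bad}(3h)$ holds. For if all but the last fail, then $f$ codes the run up to step $h$, so $f(3h)=-m$ and the last one holds. Hence $\Phi(x)$ is equivalent to the quantifier-free formula
$$\bigvee_{j=0}^{3h}\big(j<x\wedge\mathrm{Bad}(j)\big).$$
Indeed, both are true when $x>3h$, and otherwise any witness $e$ is one of these numerals. So $\Phi$ has a cover.

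Suppose the machine never halts, and let $\theta$ be a cover. On $\mathbb Z$, let $f$ list the codes of the successive configurations at the nonnegative arguments, and be $0$ elsewhere. Then $\mathrm{Bad}(j)$ fails for all $j\ge0$. No extension adds a point to a finite interval $[0,n)$, so by F1, $\theta(n)$ fails for every $n\in\mathbb N$.

By compactness, some elementary extension $M$ contains an element $a$, greater than all numerals, with $\neg\theta(a)$. The interval $[0,a)$ is infinite. So the arithmetic reduct of $M$ has an elementary extension with a new point $e$ in that interval. Extend $f$ by the value $-m$ on all new points.

In this extension $\mathrm{Bad}(e)$ holds, hence so do $\Phi(a)$ and $\theta(a)$. Since $\theta$ is quantifier-free, $\theta(a)$ holds in $M$, a contradiction. The same proof applies to linear integer arithmetic. ∎

## References

- **[BGR]** R. Bruttomesso, S. Ghilardi, S. Ranise. Quantifier-free interpolation in combinations of equality interpolating theories. *ACM Trans. Comput. Logic* 15 (2014).
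- **[CGGMR]** D. Calvanese, S. Ghilardi, A. Gianola, M. Montali, A. Rivkin. Combined covers and Beth definability (extended version). arXiv:1911.07774. Journal version: Combination of uniform interpolants via Beth definability, *J. Automated Reasoning* 66 (2022), 409–435.
- **[CK]** C. C. Chang, H. J. Keisler. *Model Theory*, 3rd ed. North-Holland, 1990.
- **[CP]** Z. Chatzidakis, A. Pillay. Generic structures and simple theories. *Ann. Pure Appl. Logic* 95 (1998).
- **[H]** W. Hodges. *Model Theory*. Cambridge University Press, 1993.
- **[KTW1]** A. Kruckman, C.-M. Tran, E. Walsberg. Interpolative fusions I. arXiv:1811.06108.
- **[KTW2]** A. Kruckman, C.-M. Tran, E. Walsberg. Interpolative fusions II: Preservation results. arXiv:2201.03534.
- **[M]** M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- **[So]** V. Sofronie-Stokkermans. On symbol elimination and uniform interpolation in theory extensions. arXiv:2506.01664.
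- **[SS]** N. Sauer, J. Spencer. Edge disjoint placement of graphs. *J. Combin. Theory Ser. B* 25 (1978), 295–302.
- **[W]** P. Winkler. Model-completeness and Skolem expansions. In *Model Theory and Algebra*, Lecture Notes in Mathematics 498, Springer, 1975.
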